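\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\DSV}{\mathcal D^{\mathrm{SV}}}
\newcommand{\Utrop}{U^{\mathrm{trop}}}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
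\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{The cone conjecture for special valuations of affine log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a non-Archimedean analogue of the cone conjecture for affine log Calabi--Yau surfaces, and in any dimension when the dual complex has dimension at most one. For surfaces with maximal boundary we determine all special and all finitely generated log canonical places.
\end{abstract}

\maketitle

\section{Introduction}

A Calabi--Yau variety often has infinitely many models of a given kind, and the cone conjecture predicts that its automorphisms account for this. An affine log Calabi--Yau variety can likewise have infinitely many degenerations with klt singularities. This article shows that for surfaces these too are accounted for by automorphisms.

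Let $U=X\setminus D$ be an affine log Calabi--Yau variety (Definition \ref{def:affine}). The basic example is the complement of a nodal cubic in $\bP^2$. The log canonical places of $(X,D)$, up to scaling, form the dual complex $\cD(U)$. Those which degenerate $X$ to a klt log Fano pair are called \emph{special}, and they form the \emph{special skeleton} $\DSV(U)\subset\cD(U)$. Liu \cite{Liu} proved that this set depends only on $U$, so that $\Aut(U)$ acts on it. He found a rational polyhedral fundamental domain when $U$ is the complement of the Markov cubic surface in $\mathbb A^3$, and raised the possibility of a non-Archimedean analogue of the cone conjecture \cite[Theorem 1.4 and Section 6]{Liu}. We take this to be the question of whether such a fundamental domain exists (Definition \ref{def:domain}), and we answer it as follows.

\begin{theorem}\label{thm:main}
Let $U$ be an affine log Calabi--Yau surface, or more generally an affine log Calabi--Yau variety with $\dim\cD(U)\le1$.
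\begin{enumerate}[(a)]
\item If $U\not\cong\bG_m^2$, then the action of $\Aut(U)$ on $\DSV(U)$ has a rational polyhedral fundamental domain.
\item The degenerations $\Spec\gr_v\cO(U)$, for $v\in\DSV(U)$, fall into finitely many isomorphism classes.
\end{enumerate}
\end{theorem}

\begin{remark}
The torus must be excluded from (a), since its special skeleton is a circle on which $\mathrm{GL}_2(\bZ)$ acts with dense orbits. We do not assume that $U$ is smooth, or general in moduli. We make no claim about dual complexes of dimension two or more.
\end{remark}

We recall the background. Special valuations come from K-stability, where they describe the optimal degenerations of Fano varieties. Liu, Xu and Zhuang \cite[Section 6]{LXZ} computed them for a nodal cubic in $\bP^2$. There the dual complex is a circle, and the monomial valuation with weights $(1,t)$ on the two branches of the node is special exactly when
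$$
\frac{7-3\sqrt5}{2}<t<\frac{7+3\sqrt5}{2}.
$$
Thus even in the first example the special skeleton is neither closed nor rational polyhedral. Theorem \ref{thm:main} says that, for a surface, such behavior forces $\Aut(U)$ to be infinite.

The proof has two steps. First, we show that on a surface with maximal boundary, specialness can be read off from the integral affine structure on the cone over $\cD(U)$. Whenever the special skeleton is not compact, the monodromy of this structure gives a symmetry which translates along it. Second, we apply the powers of this symmetry to the rays of one compactification. This yields infinitely many compactifications of the same surface with the same numerical invariants. The Torelli theorem shows that two of them are isomorphic, and the isomorphism is the automorphism we need. In all remaining cases of Theorem \ref{thm:main}, the special skeleton turns out to be finite.

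\subsection{Statements of the main results}

We say that $U$ is a \emph{surface with maximal boundary} if $\dim U=2$, $K_X+D\sim0$ and $\dim\cD(U)=1$. Then $\cD(U)$ is a circle, and it carries a monodromy matrix $\mu\in\mathrm{SL}_2(\bZ)$, well defined up to conjugacy in $\mathrm{GL}_2(\bZ)$ and inversion (Section \ref{sec:affine}).

\begin{theorem}[Theorem \ref{thm:criterion} and Theorem \ref{thm:fg}]\label{thm:introcriterion}
Let $U$ be a surface with maximal boundary and let $v\in\cD(U)$.
\begin{enumerate}
\item The valuation $v$ is special if and only if $v(f)>0$ for some nonzero $f\in\cO(U)$.
\item The valuation $v$ is finitely generated if and only if it is special or divisorial.
\end{enumerate}
\end{theorem}

The first criterion leaves only a few possible shapes for the special skeleton.

\begin{theorem}[Proposition \ref{prop:shape} and Corollary \ref{cor:aut}]\label{thm:introshape}
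Let $U$ be a surface with maximal boundary such that $\DSV(U)\ne\emptyset$. Then $\DSV(U)$ is
\begin{enumerate}
\item the whole circle, if $\tr\mu>-2$;
\item the complement of one rational point, if $\tr\mu=-2$;
\item an open arc with quadratic irrational end points, if $\tr\mu<-2$.
\end{enumerate}
In the last two cases, some automorphism of $U$ acts on $\DSV(U)\cong\bR$ as a nontrivial translation.
\end{theorem}

\subsection{Relations to other work}

Peng \cite{Peng} studied special valuations for nodal anticanonical curves on del Pezzo surfaces, and Liu \cite[Section 4]{Liu} worked out three surfaces with infinite discrete automorphism group. Liu and Xu \cite{LX} studied the local analogue of the special skeleton. We use the two characterizations of special valuations given in \cite{LXZ} and \cite{Liu}.

The integral affine structure is that of Gross, Hacking and Keel \cite{GHKmirror}. Mandel \cite{Mandel} classified these structures according to whether straight lines wrap around the origin, and related their symmetries to cluster modular groups. The cases of Theorem \ref{thm:introshape} reflect his classification. The modular group acts on a whole family of surfaces, whereas we need automorphisms of one given member. Deducing finiteness from a Torelli theorem goes back to Sterk's work on K3 surfaces \cite{Sterk}. The usual cone conjecture for klt Calabi--Yau surface pairs, which concerns the nef cone, is a theorem of Totaro \cite{Totaro}.

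\subsection*{Conventions}

We work over $\bC$ and follow \cite{KM} for singularities of pairs. We use the same letter for a nontrivial valuation and for its class up to scaling. A point of the dual complex is \emph{rational} if it is divisorial, and \emph{irrational} otherwise.

\section{The special skeleton}

We fix the terminology, following \cite{Liu}, and state the results on special valuations that we use.

\begin{definition}\label{def:affine}
Let $(X,D)$ be a projective lc pair with $K_X+D\sim_\bQ0$. Assume that $D$ is reduced and is the support of an effective ample Cartier divisor $H_X$, and that $U:=X\setminus D$ is klt. Then $U$ is an \emph{affine log Calabi--Yau variety}. We write $\Utrop$ for the cone of lc places of $(X,D)$, and $\cD(U)$ for its projectivization.
\end{definition}

The space $\cD(U)$ is the dual complex of a dlt modification of $(X,D)$. For a small rational $\varepsilon>0$ put $\Delta:=D-\varepsilon H_X$, so that $(X,\Delta)$ is a klt log Fano pair. Replacing $H_X$ by a multiple, we take the anti-log-canonical ring of $(X,\Delta)$ to be
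$$
R=\bigoplus_{m\ge0}R_m,\qquad R_m=H^0(X,mH_X).
$$
The spaces $R_m$ form an increasing sequence with union $\cO(U)$.

\begin{definition}
A nontrivial valuation $v\in\Utrop$ is \emph{finitely generated} if $\gr_vR$ is a finitely generated algebra. It is \emph{special} if, moreover, the induced degeneration $(\Proj\gr_vR,\Delta_v)$ of $(X,\Delta)$ is klt.
\end{definition}

A $\bZ$-valued special valuation $v$ comes from a \emph{special test configuration} $(\cX,\Delta_\cX)\to\mathbb A^1_t$ of $(X,\Delta)$. This means that $(\cX,\Delta_\cX+\cX_0)$ is plt, that $-(K_\cX+\Delta_\cX)$ is relatively ample, and that $\ord_{\cX_0}$ is the Gauss extension of $v$ to $\bC(X)(t)$. Every divisorial lc place is finitely generated. See \cite[Section 2]{Liu} for both facts.

For $v,w\in\Utrop$, write $v\preceq w$ if $v(f)\le w(f)$ for all $f\in\cO(U)$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3, Section 2.1]{Liu}}]\label{thm:liu}
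Any two compactifications of $U$ as in Definition \ref{def:affine} are crepant birational, and they have the same special valuations and the same finitely generated valuations. A valuation in $\Utrop$ is special if and only if it is finitely generated and maximal for $\preceq$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{LXZ}}]\label{thm:lxz}
A nontrivial $v\in\Utrop$ is special if and only if there exist a log resolution $\pi:Y\to X$ of $(X,\Delta)$, a reduced divisor $E$ such that $E+\operatorname{Exc}(\pi)+\pi_*^{-1}\Delta$ has snc support, and an effective $\bQ$-divisor $\Gamma\sim_\bQ-(K_X+\Delta)$, such that
\begin{enumerate}
\item $(X,\Delta+\Gamma)$ is lc, and $v$ is an lc place of both $(X,\Delta+\Gamma)$ and $(Y,E)$; and
\item $\pi_*^{-1}\Gamma$ is greater than or equal to an effective ample $\bQ$-divisor whose support contains no stratum of $E$.
\end{enumerate}
\end{theorem}

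We need the following well-known consequence.

\begin{lemma}\label{lem:open}
If $\dim\cD(U)=1$ and $v\in\DSV(U)$ is irrational, then $\DSV(U)$ contains a neighborhood of $v$.
\end{lemma}

\begin{proof}
The valuation $v$ is interior to an edge, so it is monomial with two $\bQ$-linearly independent weights. For a nonzero rational function $\varphi$, the function $w\mapsto w(\varphi)$ is therefore an integral linear form in the weights near $v$. If it vanishes at $v$, it vanishes near $v$. In particular, an affine chart of a model which contains the center of $v$ contains the center of every nearby $w$.

Take $Y$, $E$ and $\Gamma$ as in Theorem \ref{thm:lxz}. Compare local generators of the log pluricanonical sheaves on such charts. This shows that each of the log discrepancies $A_{X,\Delta+\Gamma}(w)$ and $A_{Y,E}(w)$ differs from $A_{X,D}(w)=0$ by a rational multiple of some $w(\varphi)$. Both vanish at $v$, hence near $v$, and Theorem \ref{thm:lxz} applies to $w$.
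\end{proof}

\begin{definition}\label{def:domain}
Suppose that $\dim\cD(U)\le1$. A \emph{rational polyhedral fundamental domain} is a finite union $\Pi\subset\DSV(U)$ of rational points and of closed segments with rational end points, such that
\begin{itemize}
\item every $\Aut(U)$-orbit in $\DSV(U)$ meets $\Pi$, and
\item if two distinct points of $\Pi$ lie in one orbit, then both are end points of these segments.
\end{itemize}
\end{definition}

\section{Preliminaries on Looijenga pairs}

In this section and the next two, $U$ is a surface with maximal boundary. We describe its smooth compactifications and the affine structure that they define.

\subsection{Models}

A \emph{Looijenga pair} $(Y,B)$ is a smooth projective rational surface together with a connected singular nodal curve $B\in|-K_Y|$. Such a curve is irreducible and rational with one node, or is a cycle of smooth rational curves. A \emph{corner blow-up} is the blow-up of a node of $B$, with the reduced preimage of $B$ as boundary.

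\begin{lemma}\label{lem:model}
Let $Y\to X$ be the minimal resolution and let $B$ be the reduced preimage of $D$. Then $(Y,B)$ is a Looijenga pair, crepant over $(X,D)$. In particular, $\cD(U)$ is a circle.
\end{lemma}

\begin{proof}
Write the pull-back of $K_X+D$ as $K_Y+B'$. Then $B'$ is effective and integral, and $(Y,B')$ is lc, so $B'$ is a reduced nodal curve. It lies over $D$ because $U$ is klt. An exceptional curve $C\not\subset B'$ satisfies $B'\cdot C=-K_Y\cdot C\le0$, so it is disjoint from $B'$. Since the fibers of $Y\to X$ are connected, $B'=B$.

The curve $B$ is connected because $D$ supports an ample divisor, and it has a node because $\dim\cD(U)=1$. Finally, $Y$ is rational because $X$ underlies a klt log Fano pair.
\end{proof}

The singularities of $U$ are Du Val. Its minimal resolution is $\widehat U:=Y\setminus B$, and $\cO(\widehat U)=\cO(U)$. Fix an orientation of $\cD(U)$.

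\begin{definition}
A \emph{model} is a Looijenga pair $(Y,B=B_1+\dots+B_n)$ with $n\ge3$, obtained from the pair of Lemma \ref{lem:model} by corner blow-ups and their inverses. Its components are labeled cyclically, following the orientation.
\end{definition}

Every model has interior $\widehat U$ and gives a triangulation of $\cD(U)$. By corner blow-ups, any finite set of rational points can be included among the vertices.

We will use the following form of the Perron--Frobenius theorem.

\begin{lemma}\label{lem:PF}
Let $C_1,\dots,C_r$ be distinct integral curves with connected union on a smooth projective surface, and let $Q=(C_i\cdot C_j)$.
\begin{enumerate}
\item If $Q$ is negative definite, then all entries of $-Q^{-1}$ are positive.
\item If $Q$ is negative semidefinite and singular, then its kernel is spanned by a vector with positive integer entries.
\item If $Q$ is not negative semidefinite, then there are positive integers $a_i$ with $(\sum a_iC_i)\cdot C_j>0$ for all $j$.
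\end{enumerate}
\end{lemma}

The boundary of a model supports a divisor of positive square, so it is in case (3).

\subsection{The integral affine structure}\label{sec:affine}

Fix a model and put $B_{i+n}=B_i$ for $i\in\bZ$. As in \cite{GHKmirror}, define $e_i\in\bZ^2$ by
\begin{equation}\label{eq:rec}
e_0=(1,0),\qquad e_1=(0,1),\qquad e_{i-1}+e_{i+1}=-(B_i^2)\,e_i.
\end{equation}
Then $\det(e_i,e_{i+1})=1$ for all $i$. The \emph{monodromy} is the matrix $\mu\in\mathrm{SL}_2(\bZ)$ with $\mu e_i=e_{i+n}$ for all $i$.

Send the monomial valuation with weights $(a,b)$ at $B_i\cap B_{i+1}$ to $ae_i+be_{i+1}$. This defines the \emph{developing map} from the universal cover of $\Utrop\setminus\{0\}$ to $\bR^2\setminus\{0\}$. A corner blow-up inserts the vector $e_i+e_{i+1}$ and preserves the recursion in \eqref{eq:rec}. Thus one developing map serves for all models.

The angular coordinate $\theta$ identifies the universal cover of $\cD(U)$ with an open interval $I\subset\bR$. The deck transformation is the restriction to $I$ of a lift $\tmu:\bR\to\bR$ of the action of $\mu$ on rays. The map $\tmu$ is increasing and commutes with $\theta\mapsto\theta+\pi$. Hence, for an integer $k$, the sign of $\tmu(\theta)-\theta-k\pi$ depends only on the image of $\theta\in I$ in $\cD(U)$. We write $\theta_i$ for the angle of $e_i$, so that $0<\theta_{i+1}-\theta_i<\pi$.

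\begin{lemma}\label{lem:chain}
Let $0\le j-i\le n-2$. The chain $B_i+\dots+B_j$ is negative semidefinite if and only if $\theta_{j+1}-\theta_{i-1}\le\pi$.
\end{lemma}

\begin{proof}
Let $d_k$ be the determinant of $(-B_r\cdot B_s)_{i\le r,s\le k}$. By \eqref{eq:rec} and induction, $d_k=\det(e_{i-1},e_{k+1})$. If $\theta_{j+1}-\theta_{i-1}\le\pi$, then $d_k>0$ for $k<j$ and $d_j\ge0$, so the chain is negative semidefinite. Otherwise, take the least $k\le j$ with $\theta_{k+1}-\theta_{i-1}>\pi$. This difference is less than $2\pi$, so $d_k<0$.
\end{proof}

\begin{lemma}\label{lem:2pi}
We have $\tmu(\theta)\le\theta+2\pi$ for all $\theta\in I$.
\end{lemma}

\begin{proof}
Otherwise there are angles $\theta,\theta'\in I$ of rational points with $\theta+\pi<\theta'<\tmu(\theta)-\pi$. Take a model in which both points are vertices. Removing the two corresponding components from $B$ leaves two disjoint chains. By Lemma \ref{lem:chain}, each supports a divisor of positive square. This contradicts the Hodge index theorem.
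\end{proof}

\begin{lemma}\label{lem:linear}
Let $g\in\Aut(U)$. Any lift of $g$ to the universal cover of $\Utrop\setminus\{0\}$ is given, through the developing map, by a matrix $M\in\mathrm{GL}_2(\bZ)$ with $M\mu M^{-1}=\mu^{\det M}$.
\end{lemma}

\begin{proof}
Lift $g$ to $\widehat U$. Let $Y^g$ be the compactification obtained from a model $Y$ by composing the inclusion $\widehat U\subset Y$ with $g$. It is crepant birational to $Y$ by Theorem \ref{thm:liu}. Choose a model $Y'$ on which all boundary components of $Y^g$ appear.

The birational map of surfaces $Y'\dashrightarrow Y^g$ extracts no curve, so it is a morphism. Its exceptional curves are lc places, so it is a composition of corner blow-ups. The developing maps of $Y$ and $Y^g$ therefore differ by some $M\in\mathrm{GL}_2(\bZ)$. The lift of $g$ conjugates the deck transformation to itself if it preserves the orientation, and to its inverse otherwise.
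\end{proof}

\section{Special valuations on surfaces}

We now characterize special valuations, and then read off the shape of the special skeleton. Call the edge of a model corresponding to $B_1\cap B_2$ \emph{good} if the complementary chain $B_3+\dots+B_n$ is not negative semidefinite.

\begin{theorem}\label{thm:criterion}
Let $v\in\cD(U)$ have angle $\theta\in I$. The following are equivalent.
\begin{enumerate}[(i)]
\item $v$ is special.
\item $v$ is maximal for $\preceq$.
\item $v(f)>0$ for some nonzero $f\in\cO(U)$.
\item $v$ lies on a closed good edge of some model.
\item $\tmu(\theta)>\theta+\pi$.
\end{enumerate}
Moreover, if $v$ is interior to a good edge, then $\gr_v\cO(U)\cong\bC[x^{\pm1},y^{\pm1}]$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is part of Theorem \ref{thm:liu}. If (iii) fails, then $v\preceq v/2$, so (ii)$\Rightarrow$(iii).

\medskip
(iii)$\Rightarrow$(iv). The function $w\mapsto w(f)$ is continuous. Hence there is a model such that $v$ lies on the closed edge of $B_1\cap B_2$, and $f$ vanishes along $B_1$ and $B_2$. Put $B'=B_3+\dots+B_n$, and let $Z$ and $P$ be the divisors of zeros and poles of $f$. Then $P$ is nonzero and supported on $B'$. Since $P\sim Z$ and they have no common component,
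$$
P^2=P\cdot Z\ge P\cdot B_1\ge0.
$$
Suppose that $B'$ is negative semidefinite. Then $P^2=0$, so the support of $P$ is all of $B'$ by Lemma \ref{lem:PF}. But then $P\cdot B_1>0$, a contradiction.

\medskip
(iv)$\Leftrightarrow$(v). By Lemma \ref{lem:chain}, the edge $[\theta_1,\theta_2]$ is good if and only if $\tmu(\theta_1)>\theta_2+\pi$. As $\tmu$ is increasing, this implies (v) at every point of the edge. Conversely, if (v) holds, then by continuity every sufficiently short edge containing $v$ is good.

\medskip
(iv)$\Rightarrow$(i). Since (v) holds, we may choose the model so that there is a morphism $\rho:Y\to X$. Let $p=B_1\cap B_2$. By Lemma \ref{lem:PF}, there is an effective divisor $A$ with support $B'$ which has positive degree on each component of $B'$. It also has positive degree on $B_1$ and $B_2$, because both meet $B'$. Thus $A$ is nef and big.

The curves $C$ with $A\cdot C=0$ form a negative definite configuration, and none is a component of $B$. For such a curve, adjunction gives $B\cdot C=-K_Y\cdot C\le C^2+2\le1$. So $C$ contains no node of $B$. Choose a small effective $\bQ$-divisor $N$ supported on these curves, with negative degree on each of them. Then $A-N$ is ample. Let $G\sim_\bQ A-N$ be a general effective $\bQ$-divisor, and put
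$$
\Theta:=B-\delta A+\delta N+\delta G\sim_\bQ-K_Y
$$
for a small rational $\delta>0$.

The support of $N+G$ contains no stratum of $B$, so $(Y,\Theta)$ is lc. Near $p$ we have $\Theta=B_1+B_2$, so $v$ is an lc place of $(Y,\Theta)$. The coefficients of $\Delta$ are less than one, so $\Gamma:=\rho_*\Theta-\Delta$ is effective for small $\delta$, and $\rho_*^{-1}\Gamma\ge\delta G$. The pair $(Y,\Theta)$ is the crepant pull-back of $(X,\Delta+\Gamma)$. Now apply Theorem \ref{thm:lxz}, with $E$ the union of $B$ and the exceptional curves of $\widehat U\to U$.

\medskip
For the last statement, let $x,y$ be local equations of $B_1,B_2$ at $p$, and construct $A$ and $N$ as above; this does not use the morphism $\rho$. Since both weights of $v$ are positive,
$$
\gr_v\cO(U)\subset\gr_v\cO_{Y,p}[1/xy]=\bC[x^{\pm1},y^{\pm1}].
$$
Given $a,b\in\bZ$, the divisor $m(A-N)-aB_1-bB_2$ is very ample for $m$ large and divisible. As $p\notin N$, the divisor $mA-aB_1-bB_2$ has a section which does not vanish at $p$. This section is a regular function on $\widehat U$, equal to $x^ay^b$ times a unit at $p$. Hence the inclusion is an equality.
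\end{proof}

\begin{remark}
By (i)$\Leftrightarrow$(ii), finite generation can be dropped from the criterion of Theorem \ref{thm:liu} for surfaces with maximal boundary.
\end{remark}

Call $v\in\DSV(U)$ a \emph{wall} if $\Spec\gr_v\cO(U)\not\cong\bG_m^2$.

\begin{cor}\label{cor:walls}
The set $\DSV(U)$ is open, and each of its compact subsets contains only finitely many walls.
\end{cor}

\begin{proof}
All sufficiently short edges containing a special point are good. So every special point has a neighborhood in $\DSV(U)$, open in $\cD(U)$, in which no other point is a wall.
\end{proof}

Put $\psi:=\tmu-\pi$. This is a lift of the action of $-\mu$ on rays, and it commutes with $\tmu$. Condition (v) reads $\psi(\theta)>\theta$.

\begin{prop}\label{prop:shape}
Suppose that $\DSV(U)\ne\emptyset$. Then exactly one of the following holds.
\begin{enumerate}
\item $\DSV(U)=\cD(U)$ and $-2<\tr\mu\le2$. In this case $I=\bR$, and $\mu=1$ only if $U\cong\bG_m^2$.
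\item $\DSV(U)$ is the complement of one rational point, and $-\mu\ne1$ is unipotent.
\item $\DSV(U)$ is an open arc with quadratic irrational end points, and $\tr\mu<-2$.
\end{enumerate}
In cases (2) and (3) we have $I=\bR$, and $\psi$ descends to a homeomorphism of $\cD(U)$ which acts on $\DSV(U)\cong\bR$ as a nontrivial translation.
\end{prop}

\begin{proof}
Suppose first that $\DSV(U)=\cD(U)$. Then $\theta+\pi<\tmu(\theta)\le\theta+2\pi$ on $I$, by Theorem \ref{thm:criterion} and Lemma \ref{lem:2pi}. As $I$ is $\tmu$-invariant, $I=\bR$. If $\mu$ has no real eigenvector, then $|\tr\mu|<2$. Otherwise $\tmu-2\pi$ has a fixed point, so the eigenvalues of $\mu$ are positive. If they were distinct, then $\tmu(\theta)-\theta-2\pi$ would change sign at the fixed point. So $\mu$ is unipotent.

If $\mu=1$, then $\tmu(\theta)=\theta+2\pi$, and the $e_i$ are the rays of a complete smooth fan. The numbers $B_i^2$ are then those of a toric boundary, so $12-B^2-n=0$. This equality characterizes toric Looijenga pairs \cite[Lemma 2.7]{Friedman}, and hence $U\cong\bG_m^2$.

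Now suppose that $\DSV(U)\ne\cD(U)$. Then $\psi$ is not the identity, and it has a fixed point $\theta_*\in I$. Since $\tmu^k(\theta_*)=\theta_*+k\pi$, we get $I=\bR$, and $\cD(U)$ is the interval $[\theta_*,\theta_*+\pi]$ with its ends identified. The matrix $-\mu\ne1$ has positive eigenvalues, and the fixed points of $\psi$ are its eigendirections.

If $-\mu$ is unipotent, it has a single eigenline, which is rational. This gives (2). Otherwise $\tr\mu<-2$, and there are two eigenlines. They are quadratic irrational, since $(\tr\mu)^2-4$ is not a square. They divide $\cD(U)$ into two arcs on which $\psi(\theta)-\theta$ has opposite signs. This gives (3). In both cases $\psi$ preserves the special arc and its orientation, and has no fixed point on it.
\end{proof}

\section{Finiteness of models and automorphisms}

Our aim here is to realize a power of $\psi$ by an automorphism of $U$. We first recall the Torelli theorem.

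For a Looijenga pair with $n\ge3$ labeled boundary components, let $\Lambda_Y\subset\Pic(Y)$ be the orthogonal complement of the classes $[B_i]$. Restriction to $B$ gives the \emph{period point} $\phi_Y:\Lambda_Y\to\Pic^0(B)=\bC^*$, where the last identification is fixed by the orientation of the cycle. Let $\Phi_Y\subset\Lambda_Y$ be the set of classes of $(-2)$-curves disjoint from $B$. Gross, Hacking and Keel also define a cone $C^{++}(Y)\subset\Pic(Y)_\bR$. We only need that it is preserved by parallel transport in families of Looijenga pairs \cite[Section 2]{GHKmoduli}.

\begin{theorem}[{\cite[Theorem 1.8]{GHKmoduli}}]\label{thm:torelli}
Let $(Y,B)$ and $(Y',B')$ be Looijenga pairs, and let $m:\Pic(Y)\to\Pic(Y')$ be an isometry such that
$$
m[B_i]=[B'_i]\ \text{ for all }i,\qquad m\big(C^{++}(Y)\big)=C^{++}(Y'),\qquad m(\Phi_Y)=\Phi_{Y'},\qquad\phi_{Y'}\circ m=\phi_Y.
$$
Then $m$ is induced by an isomorphism of labeled pairs.
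\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{Friedman}}]\label{thm:friedman}
Looijenga pairs with a given sequence $(B_1^2,\dots,B_n^2)$ form finitely many deformation types.
\end{theorem}

\begin{prop}\label{prop:finite}
The models of $U$ with a given sequence $(B_1^2,\dots,B_n^2)$ form finitely many isomorphism classes of labeled pairs.
\end{prop}

\begin{proof}
Pull-back along a corner blow-up identifies the triples $(\Lambda_Y,\phi_Y,\Phi_Y)$. Hence all models share one triple $(\Lambda,\phi,\Phi)$. Since $B$ supports a divisor of positive square, $\Lambda$ is negative definite, and its isometry group $\mathrm O(\Lambda)$ is finite.

By Theorem \ref{thm:friedman}, it suffices to consider the models $Y$ which are deformation equivalent, as labeled pairs, to one model $Y_0$. For each of them choose a parallel transport $m_Y:\Pic(Y_0)\to\Pic(Y)$. It restricts to an element of $\mathrm O(\Lambda)$. Suppose that $Y$ and $Y'$ give the same element. Then $m_{Y'}\circ m_Y^{-1}$ respects the boundary classes and the cones $C^{++}$, and it is the identity on $\Lambda$. By Theorem \ref{thm:torelli}, $Y$ and $Y'$ are isomorphic as labeled pairs.
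\end{proof}

\begin{cor}\label{cor:aut}
In cases (2) and (3) of Proposition \ref{prop:shape}, some positive power of $\psi$ is induced by an automorphism of $U$.
\end{cor}

\begin{proof}
Fix a model $(Y,B)$ with vertices $v_1,\dots,v_n\in\cD(U)$. We claim that for each $k\ge0$ there is a model $Y_k$ with vertices $\psi^k(v_1),\dots,\psi^k(v_n)$, and with the same sequence of self-intersections as $Y$.

These points develop to the primitive vectors $(-\mu)^ke_i$. Take a model having all of them among its vertices. Between two consecutive ones, its rays form a unimodular subdivision of the unimodular cone spanned by $(-\mu)^ke_i$ and $(-\mu)^ke_{i+1}$. Any such subdivision arises by repeatedly inserting the sum of two adjacent vectors. So the intermediate components can be contracted by inverses of corner blow-ups, which gives $Y_k$. The vectors $(-\mu)^ke_i$ satisfy the same recursion \eqref{eq:rec} as the $e_i$, so the self-intersections agree. This proves the claim.

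By Proposition \ref{prop:finite}, there is an isomorphism of labeled pairs $Y_j\to Y_k$ for some $j<k$. It restricts to an automorphism of $\widehat U$, which descends to $U=\Spec\cO(\widehat U)$. On $\Utrop$, it maps the $i$-th cone of $Y_j$ linearly onto the $i$-th cone of $Y_k$, matching the primitive generators. Therefore it acts on $\cD(U)$ as $\psi^{k-j}$.
\end{proof}

\section{Fundamental domains}

We prove Theorem \ref{thm:main}. The first step shows that surfaces with maximal boundary are the only source of infinite special skeleta.

\begin{prop}\label{prop:reduce}
Let $U$ be an affine log Calabi--Yau variety with $\dim\cD(U)\le1$. Then either $U$ is a surface with maximal boundary, or $\DSV(U)$ is a finite set of rational points.
\end{prop}

\begin{proof}
Assume that $\DSV(U)$ is not a finite set of rational points. Then $\dim\cD(U)=1$, and there are infinitely many rational special points by Lemma \ref{lem:open}.

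Let $r$ be the least positive integer with $r(K_X+D)\sim0$, and let $(X',D')\to(X,D)$ be the associated cyclic cover. It is connected, \'etale in codimension one, and crepant. The sheaf $\cO_{X'}(K_{X'}+D')$ is generated by a form $\Omega$, and a generator $\sigma$ of the Galois group multiplies $\Omega$ by a primitive $r$-th root of unity. The lc places of $(X',D')$ are the extensions of the lc places of $(X,D)$. Extension preserves rational rank, so the dual complex $\cD'$ of $(X',D')$ has dimension one.

\medskip
\noindent\textbf{Claim.} A special divisorial valuation $v$ has a unique extension $v'$ to $\bC(X')$, and the divisor defining $v'$ is rationally connected.

\medskip
\noindent\emph{Proof of claim.} Let $\cX$ be the special test configuration of $v$, and let $\cX'$ be its normalization in $\bC(X')(t)$. Let $F$ be the reduced central fiber of $\cX'$, and let $\Delta'$ be the pull-back of $\Delta_\cX$. Away from the central fiber, $\cX'\to\cX$ is \'etale in codimension one. So $K_{\cX'}+\Delta'+F$ is the pull-back of $K_\cX+\Delta_\cX+\cX_0$. Thus $(\cX',\Delta'+F)$ is plt and $F$ is normal \cite[Propositions 5.20 and 5.51]{KM}.

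The general fiber of $\cX'\to\mathbb A^1$ is connected. Hence $F$ is connected, and so irreducible. Distinct extensions of $v$ have distinct Gauss extensions, which would be distinct components of $F$. So $v'$ is unique. By adjunction $F$ underlies a klt log Fano pair, and it is rationally connected by \cite{Zhang}. As $F$ defines the Gauss extension of $v'$, it is birational to the product of $\bP^1$ and the divisor defining $v'$. The claim follows.

\medskip
Fix a dlt modification of $(X',D')$. It has finitely many boundary components, so for some rational special $v$ the point $v'$ is interior to an edge. Let $Z$ be the corresponding stratum of codimension two. The divisor defining $v'$ is birational to $Z\times\bP^1$, so $Z$ is rationally connected.

On the other hand, $Z$ is a minimal lc center, and the log canonical divisor is linearly trivial. The different on $Z$ is therefore integral and klt, hence zero. So $K_Z\sim0$, and $Z$ has canonical singularities. Such a variety is rationally connected only if it is a point. We conclude that $\dim X=2$, and $\cD'$ is a circle by Lemma \ref{lem:model}.

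By the claim, $\sigma$ fixes infinitely many points of this circle. Since it has finite order, it fixes the whole circle. On a $\sigma$-equivariant log resolution, it therefore fixes a node of the polar divisor of $\Omega$ together with both branches. It then preserves the double residue of $\Omega$ at this node, which is nonzero. Hence $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\DSV(U)$ is a finite set of rational points, then (b) is clear, and for (a) we choose one point in each orbit. By Proposition \ref{prop:reduce}, we may thus assume that $U$ is a surface with maximal boundary and that $\DSV(U)\ne\emptyset$. If $U\cong\bG_m^2$, then every $\gr_v\cO(U)$ is a Laurent polynomial ring. So assume that $U\not\cong\bG_m^2$. Then $\mu\ne\pm1$ by Proposition \ref{prop:shape}. Let $G$ be the image of $\Aut(U)$ in the group of homeomorphisms of $\cD(U)$.

Suppose first that $|\tr\mu|<2$, so that $\DSV(U)=\cD(U)$. The centralizer of $\mu$ in $\mathrm{SL}_2(\bR)$ is compact. Hence the matrices $M$ of Lemma \ref{lem:linear} form a finite group. Their lifts to $\bR$ form a virtually cyclic group, in which $\langle\tmu\rangle$ has finite index. So $G$ is finite.

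If $G$ preserves the orientation, let $\Pi$ be the segment from a rational point to the next point of its orbit. Otherwise, let $\Pi$ be the segment between two consecutive points fixed by reflections. These points are rational, being fixed rays of involutions in $\mathrm{GL}_2(\bZ)$.

Now suppose that $|\tr\mu|\ge2$. The eigendirections of $\mu$ give a finite nonempty $G$-invariant subset of $\cD(U)$. Let $J$ be a component of its complement, and let $G_J$ be the stabilizer of $J$. The developing map identifies the cone over $J$ with an open half-plane or sector bounded by eigenlines. The centralizer of $\mu$ in $\mathrm{SL}_2(\bR)$ is $\pm T$, where $T\cong\bR$ is a one-parameter subgroup acting simply transitively on $J$.

By Lemma \ref{lem:linear}, the orientation-preserving elements of $G_J$ act on $J$ through the discrete group $T\cap\mathrm{SL}_2(\bZ)$. An orientation-reversing element has a fixed point in $J$. Its square is then trivial on $J$, so it acts by an involution in $\mathrm{GL}_2(\bZ)$, and the fixed point is rational. Thus $G_J$ acts on $J\cong\bR$ through a group which is trivial, of order two, infinite cyclic, or infinite dihedral. In the last two cases, the construction of the previous paragraph gives a closed segment in $J$, with rational end points, which is a fundamental domain for $G_J$.

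If $\tr\mu\le-2$, then $\DSV(U)$ is one such arc $J$. The group acting on it is infinite by Corollary \ref{cor:aut}, and (a) follows.

If $\tr\mu=2$, then $\DSV(U)=\cD(U)$ and the eigendirections are rational. Choose one arc $J$ in each $G$-orbit of arcs. If $G_J$ acts on $J$ through an infinite group, take the segment just constructed. If not, take the closure of $J$, or of one half of $J$ cut at the fixed point of the reflection. Finally add one eigendirection from each orbit that is not yet represented. This proves (a).

For (b), valuations in one orbit have isomorphic graded rings. The fundamental domain is compact, so by Corollary \ref{cor:walls} all but finitely many of its points give the degeneration $\bG_m^2$.
\end{proof}

\section{Finitely generated valuations}

It remains to prove the second part of Theorem \ref{thm:introcriterion}. The proof compares two counts of the functions with bounded poles along two adjacent boundary curves. Finite generation would make the count toric. Intersection theory gives an extra term, because the rest of the cycle joins the two curves a second time.

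\begin{theorem}\label{thm:fg}
Let $U$ be a surface with maximal boundary. Then every finitely generated irrational $v\in\cD(U)$ is special.
\end{theorem}

\begin{proof}
Suppose not. By Theorem \ref{thm:criterion}, $v(f)\le0$ for all nonzero $f\in\cO(U)$. Choose homogeneous elements $f_1,\dots,f_s\in R$ whose initial forms generate $\gr_vR$, and view them as functions on $U$.

On any model, $v$ is monomial at a node, with $\bQ$-linearly independent weights. So the Laurent expansion of $f_j$ has a unique term of least weight, and this term remains the least one for all nearby weights. After corner blow-ups we may therefore assume the following. The center of $v$ is $p=B_1\cap B_2$, and at $p$
$$
f_j=x^{a_j}y^{b_j}\cdot(\text{unit}),\qquad a_j,b_j\le0,
$$
where $x,y$ are local equations of $B_1,B_2$. For the signs, note that $v(f_j)=0$ forces $a_j=b_j=0$, and that $v(f_j)<0$ is an open condition on $v$.

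The nonzero graded pieces of $\gr_vR_m$ have dimension one. Hence $R_m$ has a basis of monomials in the $f_j$ whose exponents at $p$ are distinct. The order of a linear combination of these monomials along $B_1$ is the least first exponent that occurs, since terms with the same first exponent have different second exponents. The same holds for $B_2$.

The sets of exponents increase with $m$. Let $\Sigma\subset\bZ_{\le0}^2$ be their union. For integers $a,b\ge0$ we obtain
$$
N(a,b):=\dim\{f\in\cO(U):\ord_{B_1}f\ge-a,\ \ord_{B_2}f\ge-b\}=\#\big(\Sigma\cap([-a,0]\times[-b,0])\big).
$$
In particular $N(a,0)\le a+1$, and for every integer $c\ge0$,
\begin{equation}\label{eq:mixed}
N(a+c,b+c)-N(a+c,b)-N(a,b+c)+N(a,b)\le c^2.
\end{equation}

The chain $B'=B_3+\dots+B_n$ is negative definite. Otherwise, Lemma \ref{lem:PF} gives an effective nef divisor $F$ with support $B'$. Then $B_1+cF$ is nef and big for $c\gg0$, and so $N(a,0)$ grows quadratically, a contradiction.

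For $i=1,2$, let $B_i^*$ be the unique $\bQ$-divisor orthogonal to every component of $B'$ such that $B_i^*-B_i$ is supported on $B'$. By Lemma \ref{lem:PF}, all its coefficients along $B'$ are positive. Therefore
\begin{equation}\label{eq:excess}
B_1^*\cdot B_2^*=B_1^*\cdot B_2>B_1\cdot B_2=1.
\end{equation}

Choose $H=\sum h_iB_i$ with $h_i>0$ and $H\cdot B_i>0$ for all $i$, and put $P(a,b)=aB_1^*+bB_2^*$. The divisor $P(h_1,h_2)-H$ is supported on $B'$ and has negative degree on each of its components, so it is effective. It follows that $P(h_1,h_2)$ has positive degree on $B_1$ and $B_2$. Hence $P(a,b)$ is nef for all rational $(a,b)$ near $(h_1,h_2)$.

Let $k$ be sufficiently divisible. Since $B'$ is negative definite and orthogonal to $P(a,b)$, allowing further poles along $B'$ adds no sections to $kP(a,b)$. Thus
$$
N(ka,kb)=h^0\big(Y,kP(a,b)\big)=\tfrac12k^2P(a,b)^2+o(k^2).
$$
Apply \eqref{eq:mixed} to $(kh_1,kh_2)$ with $c=k\eta$, where $\eta>0$ is small and rational. Letting $k\to\infty$ gives $B_1^*\cdot B_2^*\le1$, which contradicts \eqref{eq:excess}.
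\end{proof}

\section{Examples and further questions}

\subsection{Nodal anticanonical curves}

Let $X$ be a smooth del Pezzo surface of degree $d$, and let $D$ be an irreducible nodal anticanonical curve. Represent the two branches at the node by $e_0$ and $e_1$. Computing on a corner blow-up gives $\mu e_0=e_1$ and $\mu e_1=-e_0-(d-2)e_1$. For $v=e_0+te_1$ we get
$$
\det(v,\mu v)=t^2-(d-2)t+1.
$$
The matrix $\mu$ has no positive eigenvalue, so $0<\tmu(\theta)-\theta<2\pi$ by Lemma \ref{lem:2pi}. By Theorem \ref{thm:criterion}, $v$ is special exactly when this determinant is negative. The special skeleton is thus empty for $d\le4$, and is an arc with irrational end points for $d\ge5$. For $d=9$ this is the interval of \cite{LXZ} recalled in the introduction; see also \cite{Peng}.

\subsection{All three shapes occur}

Let $b,c\ge1$. In the toric boundary of $\bP^1\times\bP^1$, blow up $b$ distinct smooth points on one component and $c$ distinct smooth points on an adjacent one. The strict transform $B$ of the boundary has self-intersections $(-b,-c,0,0)$, and $B_1+B_2+m(B_3+B_4)$ is ample for $m\gg0$. So the complement $U$ of $B$ is a surface with maximal boundary.

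The edge of $B_1\cap B_2$ is good, and \eqref{eq:rec} gives $\tr\mu=2-bc$. Hence $\DSV(U)$ is the whole circle for $bc\le3$, the complement of a point for $bc=4$, and an arc with irrational end points for $bc\ge5$. The trace shows that for $bc\ge10$ these surfaces are not among those of the previous example.

\subsection{Further questions}

Proposition \ref{prop:finite} depends on the lattice $\Lambda$ carrying a definite form which is independent of the compactification. In higher dimension, the forms supplied by the Hodge index theorem depend on a polarization, so the argument does not carry over.

\begin{question}
Let $U$ be an affine log Calabi--Yau variety of any dimension. Do the compactifications of $U$ as in Definition \ref{def:affine} which lie in a given bounded family form finitely many isomorphism classes?
\end{question}

\begin{thebibliography}{GHK15b}

\bibitem[Fri15]{Friedman}
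R.~Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem[GHK15a]{GHKmirror}
M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 65--168.

\bibitem[GHK15b]{GHKmoduli}
M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Liu26]{Liu}
Y.~Liu, \emph{Special valuations and automorphisms of affine log Calabi--Yau varieties}, arXiv:2609.22737.

\bibitem[LX24]{LX}
Y.~Liu and C.~Xu, \emph{A note on Koll\'ar valuations}, preprint, 2024.

\bibitem[LXZ22]{LXZ}
Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. (2) \textbf{196} (2022), 507--566.

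\bibitem[Man19]{Mandel}
T.~Mandel, \emph{Classification of rank 2 cluster varieties}, SIGMA \textbf{15} (2019), Paper 042.

\bibitem[Pen25]{Peng}
J.~Peng, work on special valuations of del Pezzo surfaces with a nodal anticanonical curve, 2025, as described in the introduction of \cite{Liu}.

\bibitem[Ste85]{Sterk}
H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. \textbf{189} (1985), 507--513.

\bibitem[Tot10]{Totaro}
B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010), 241--263.

\bibitem[Zha06]{Zhang}
Q.~Zhang, \emph{Rational connectedness of log $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
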